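\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\s}{\mathbf{s}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\begin{document}
\title{The fourth moment of modular $L$-functions of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the harmonic fourth moment of the central $L$-values of newforms of fixed even weight and level $q$, with a power saving, for every $q$. Earlier formulae of this kind required $q$ to be a prime or a power of a fixed prime.
\end{abstract}
\maketitle

\section{Introduction}

Let $H_k^*(q)$ be the set of normalized newforms of even weight $k\ge2$, level $q$ and trivial character. For $f\in H_k^*(q)$ write
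\[
f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e(nz),\qquad
\omega_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}\langle f,f\rangle_q},
\]
where $\langle f,f\rangle_q=\int_{\Gamma_0(q)\backslash\mathbb H}|f|^2y^{k-2}\,dx\,dy$. The fourth moment of $L(\frac12,f)$ over this family underlies the subconvexity bound of Duke, Friedlander and Iwaniec \cite{DFI}. It was evaluated by Kowalski, Michel and VanderKam \cite{KMV}, who showed for prime $q$ that
\[
\sum_{f\in H_2^*(q)}\omega_fL(\tfrac12,f)^4=P(\log q)+O(q^{-1/12+\ve}),
\]
with a polynomial $P$ of degree $6$ and leading coefficient $1/(60\pi^2)$. Balkanova and Frolenkov \cite{BF} later sharpened the error term.

For composite levels, Balkanova \cite{B} evaluated the shifted moment when $q=p^\nu$, with $p$ fixed and $\nu\to\infty$. Blomer and Khan \cite{BK} proved a reciprocity formula for a fourth moment over the whole spectrum of a general level, oldforms and Eisenstein series included, and used it to obtain upper bounds. We know of no asymptotic formula for the newforms of a general level.

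Here we remove all conditions on $q$, and obtain the complete main term predicted by the recipe of Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS}. Put $\hat q=\sqrt q/(2\pi)$ and
\[
\Lambda_f(s)=\hat q^{\,s}\,\Gamma(\tfrac k2+s)L(\tfrac12+s,f),\qquad
\M(\s)=\sum_{f\in H_k^*(q)}\omega_f\prod_{i=1}^4\Lambda_f(s_i).
\]
Let $\zeta_q$ be the zeta-function with its Euler factors at $p\mid q$ removed. Let $\rho(q)=\prod_{p\mid q}\rho_p$, where $\rho_p=1-p/(p^2-1)$ if $p^2\,\|\,q$, and $\rho_p=1-1/p$ otherwise. Define
\begin{align*}
\D(\s)=\rho(q)&\prod_{i=1}^4\hat q^{\,s_i}\Gamma(\tfrac k2+s_i)\cdot
\frac{\prod_{i<j}\zeta_q(1+s_i+s_j)}{\zeta_q(2+s_1+s_2+s_3+s_4)}\\
&\times\prod_{p\|q}\bigg(\frac12\sum_{\pm}\prod_{i=1}^4\big(1\pm p^{-1-s_i}\big)^{-1}\bigg).
\end{align*}
Finally, let $\mathfrak S$ be the group of order $8$ which acts on $\s=(s_1,\dots,s_4)$ by changing an even number of signs.

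\begin{theo}
There is an absolute constant $\delta>0$ such that, for every even $k\ge2$ and every $q\ge2$,
\begin{equation}\label{main}
\M(\s)=\sum_{\sigma\in\mathfrak S}\D(\sigma\s)+O_k(q^{-\delta})
\end{equation}
uniformly for $|s_1|,\dots,|s_4|\le\delta$. The sum over $\sigma$ is holomorphic in this region. In particular
\begin{equation}\label{lead}
\sum_{f\in H_k^*(q)}\omega_fL(\tfrac12,f)^4=
\bigg(1+O_k\bigg(\frac{\log\log3q}{\log q}\bigg)\bigg)\frac{(\log q)^6}{60\pi^2}\,C(q),
\end{equation}
where
\[
C(q)=\rho(q)\prod_{p\mid q}\frac{(1-p^{-1})^5}{1+p^{-1}}
\prod_{p\|q}\frac{1+6p^{-2}+p^{-4}}{(1-p^{-2})^4}.
\]
\end{theo}

As in \cite{KMV}, the proof rests on Petersson's formula, the large sieve of Deshouillers and Iwaniec \cite{DI}, and an additive divisor problem. Much of the work in \cite{KMV} and \cite{B} goes into evaluating off-diagonal main terms, and we shall not need to evaluate any. We multiply $\M(\s)$ by $\prod_{i<j}(s_i^2-s_j^2)$ and take a Fourier transform in all four shifts. The functional equations then reduce us to a region in which only the diagonal contributes. At the centre of this region the large sieve saves nothing, but there the off-diagonal terms cancel because the weight function is alternating. Cancelling poles by a polynomial in the shifts is a familiar device in approximate functional equations; see \cite{HY} and \cite{Y}.

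\begin{rem}
At $\s=\mathbf 0$ the main term in \eqref{main} is a polynomial of degree $6$ in $\log q$. Its coefficients depend only on $k$ and the numbers $\min(v_p(q),3)$.
\end{rem}

\begin{rem}
We have not tried to optimize $\delta$. For prime $q$ the exponents in \cite{KMV} and \cite{BF} are much better than the one our argument gives.
\end{rem}

Implied constants may depend on $k$ and on $\ve$, an arbitrarily small positive number which need not be the same at each occurrence.

\section{Auxiliary lemmas}

We write
\[
\Delta_d(m,n)=\delta_{m,n}+2\pi i^{-k}\sum_{c\equiv0\,(d)}\frac{S(m,n;c)}{c}
J_{k-1}\bigg(\frac{4\pi\sqrt{mn}}c\bigg).
\]
Let $q_1$ be the product of the primes $p\,\|\,q$. Put $\nu(d)=d\prod_{p\mid d}(1+1/p)$, and for $L\mid q$ put
\[
\theta(L)=\frac{\mu(L)}L\prod_{p\mid L,\ p^2\|q}(1-p^{-2})^{-1},
\]
so that $\sum_{L\mid q}\theta(L)=\rho(q)$. Formula \eqref{new} below is due to Iwaniec, Luo and Sarnak \cite{ILS} for squarefree $q$. For general $q$ and $r=1$ it may be found in \cite{BBDDM}, \cite{N} and \cite{P}. We need the two cases in combination.

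\begin{lemm}\label{L1}
Let $r\mid q_1$ and $(mn,q)=1$. If $d\mid q$, $\ell\mid q^\infty$ and $(\ell,d)=1$, then
\begin{equation}\label{old}
\Delta_d(\ell^2m,rn)=\sum_{q'\mid d}\ \sum_{f\in H_k^*(q')}\omega_f\,\xi_f(d,r)\lambda_f(\ell^2)\lambda_f(m)\lambda_f(n),
\end{equation}
where $\xi_f(d,r)\ll q^\ve$ is independent of $\ell,m,n$. Moreover
\begin{equation}\label{new}
\sum_{f\in H_k^*(q)}\omega_f\lambda_f(r)\lambda_f(m)\lambda_f(n)=
\sum_{Ld=q}\frac{\theta(L)}{\nu((r,L))}\sum_{\substack{\ell\mid L^\infty\\(\ell,d)=1}}\frac{\Delta_d(\ell^2m,rn)}\ell.
\end{equation}
\end{lemm}

\begin{proof}
The cusp forms of level $d$ are the orthogonal sum, over $q'\mid d$ and $f\in H_k^*(q')$, of the spaces spanned by $f_a(z)=a^{k/2}f(az)$ with $a\mid d/q'$. The $n$th normalized coefficient of $f_a$ is $\sqrt a\,\lambda_f(n/a)$. By \cite[Section 5]{BM} or \cite{SY},
\[
\langle f_a,f_b\rangle_d=\frac{\nu(d)}{\nu(q')}\langle f,f\rangle_{q'}\prod_p\gamma_p(|v_p(a/b)|).
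\]
Here, with $x=\lambda_f(p)/\sqrt p$, one has $\gamma_p(j)=x^j$ if $p\mid q'$, while for $p\nmid q'$
\[
\gamma_p(0)=1,\qquad\gamma_p(1)=\frac x{1+1/p},\qquad\gamma_p(j+1)=x\gamma_p(j)-\frac{\gamma_p(j-1)}p.
\]
Thus the Gram matrix is a multiple of a tensor product of matrices $(\gamma_p(|i-j|))_{0\le i,j\le h}$. Write $\gamma=\gamma_p(1)$. One checks by multiplication that, for $h\ge1$, the first row of the inverse of such a matrix is
\[
\frac{(1,-x,p^{-1},0,\dots,0)}{(1-\gamma^2)(1-p^{-2})}\quad\text{if $p\nmid q'$ and $h\ge2$},\qquad
\frac{(1,-\gamma,0,\dots,0)}{1-\gamma^2}\quad\text{otherwise}.
\]

Only $f_1$ can have a non-zero coefficient at $\ell^2m$. Hence Petersson's formula gives \eqref{old} with $\xi_f(d,r)=\prod_{p\mid q}\xi_p(v_p(d))$, the factors being as follows. Let $v=v_p(q')$. If $p\nmid r$ then $\xi_p(v)=1$, and for $j>v$
\[
\xi_p(j)=\frac{\nu(p^v)}{\nu(p^j)(1-\gamma^2)}\times
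\begin{cases}(1-p^{-2})^{-1}&\text{if $v=0$ and $j\ge2$},\\1&\text{otherwise}.\end{cases}
\]
If $p\mid r$ then $\xi_p(v)=\lambda_f(p)$, and when $v=0$
\[
\xi_p(1)=\frac{\lambda_f(p)-\gamma\sqrt p}{(p+1)(1-\gamma^2)}=\frac{\lambda_f(p)}{(p+1)^2(1-\gamma^2)}.
\]
Deligne's bound gives $\gamma^2\le8/9$ and $\xi_p(j)\ll1$, so that $\xi_f(d,r)\ll q^\ve$.

Now insert \eqref{old} on the right of \eqref{new}. For $f\in H_k^*(q')$ the coefficient of $\omega_f\lambda_f(m)\lambda_f(n)$ is a product over $p^j\,\|\,q$, and it equals $\lambda_f(r)$ if $q'=q$. Otherwise $v<j$ for some $p$. The factor at this prime is
\[
\xi_p(1)-\frac{\xi_p(0)}{p\,\nu((r,p))}\sum_{h\ge0}\frac{\lambda_f(p^{2h})}{p^h},\qquad
\xi_p(2)-\frac{\xi_p(1)}{p(1-p^{-2})},\qquad\text{or}\qquad
\xi_p(j)-\frac{\xi_p(j-1)}p,
\]
according as $j=1$, $j=2$ or $j\ge3$. Each of these vanishes. Indeed $\gamma^2=p^{-2}$ for $v=1$ and $\gamma=0$ for $v\ge2$, while for $v=0$ the sum over $h$ equals $p(p+1)^{-1}(1-\gamma^2)^{-1}$.
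\end{proof}

The next two lemmas are consequences of the large sieve.

\begin{lemm}\label{L2}
For all $q\ge1$ and real $t$ we have $\sum_{f\in H_k^*(q)}\omega_f\ll1$ and
\[
\sum_{f\in H_k^*(q)}\omega_f|L(\tfrac12+it,f)|^4\ll q^\ve(1+|t|)^3.
\]
\end{lemm}

\begin{proof}
By \cite[Theorem 7.26]{IK},
\[
\sum_{f\in H_k^*(q)}\omega_f\Big|\sum_{n\le N}\alpha_n\lambda_f(n)\Big|^2\ll\Big(1+\frac Nq\Big)\|\alpha\|_2^2.
\]
Taking $N=1$ gives the first claim. For the second, the approximate functional equation expresses $L(\frac12+it,f)$ by sums of length $(\sqrt q(1+|t|))^{1+\ve}$. We square these using the Hecke relations and apply the same inequality.
\end{proof}

Fix a smooth function $\psi\ge0$, supported in $[\frac12,2]$, with $\sum_{j\in\mathbb Z}\psi(x/2^j)=1$ for $x>0$.

\begin{lemm}\label{L3}
For $C,M_1,M_2\ge1$ and any complex $\alpha_m,\beta_n$ we have
\begin{align*}
\sum_{c\equiv0\,(d)}&\frac{\psi(c/C)}c\sum_{m\le M_1}\sum_{n\le M_2}\alpha_m\beta_nS(m,n;c)J_{k-1}\bigg(\frac{4\pi\sqrt{mn}}c\bigg)\\
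&\ll(CM_1M_2)^\ve\bigg(\frac{\sqrt{M_1M_2}}C\bigg)^{1/2}\Big(1+\frac{M_1}d\Big)^{1/2}\Big(1+\frac{M_2}d\Big)^{1/2}\|\alpha\|_2\|\beta\|_2.
\end{align*}
\end{lemm}

\begin{proof}
This estimate is also used in \cite{KMV}. Put $X=\sqrt{M_1M_2}/C$, and suppose first that $X\le1$. Let $F$ be supported where $m\asymp M_1$, $n\asymp M_2$ and $c\asymp C$, and suppose that it remains bounded under repeated application of $m\partial_m$, $n\partial_n$ and $c\partial_c$. Then \cite[Theorem 9]{DI}, with Selberg's bound $\lambda_1\ge3/16$, gives
\begin{align*}
\sum_{c\equiv0\,(d)}\sum_{m,n}&\alpha_m\beta_nF(m,n,c)S(m,n;c)\\
&\ll C^{1+\ve}X^{-1/2}\Big(1+\frac{M_1}d\Big)^{1/2}\Big(1+\frac{M_2}d\Big)^{1/2}\|\alpha\|_2\|\beta\|_2.
\end{align*}
Since $x^jJ_{k-1}^{(j)}(x)\ll_jx$ for $x\ll1$, the lemma follows after a dyadic subdivision.

If $X>1$ we may assume $C\ge d/2$. The Mellin transform of $J_{k-1}$ is absolutely integrable on the line with real part $-\frac12$, so the variables can be separated at the cost of a factor $X^{1/2}$. The reduced fractions $a/c$ with $d\mid c$ and $c\le2C$ are spaced by at least $d/(4C^2)$. Cauchy's inequality and the classical large sieve therefore give the bound
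\[
X^{1/2}C^{-1}(C^2/d+M_1)^{1/2}(C^2/d+M_2)^{1/2}\|\alpha\|_2\|\beta\|_2,
\]
which suffices because $d/2\le C<\sqrt{M_1M_2}$.
\end{proof}

The following lemma is the argument of Selberg and Hooley for the divisor function in a progression, in a case where there is no main term.

\begin{lemm}\label{L4}
Let $U$ be a Schwartz function on $\mathbb R^2$ with $\iint U=0$. For integers $t\ge1$ and $n_0$, and real $N,N'>0$, we have
\[
\sum_{nn'\equiv n_0\,(t)}U\Big(\frac nN,\frac{n'}{N'}\Big)\ll
\frac{NN'\,t^{3/2+\ve}(n_0,t)^{1/2}}{\min(N,N')^3}\big(\|\partial_1^3U\|_1+\|\partial_2^3U\|_1\big).
\]
\end{lemm}

\begin{proof}
By Poisson summation the sum equals
\[
\frac{NN'}{t^2}\sum_{l,l'\in\mathbb Z}\widehat U\Big(\frac{lN}t,\frac{l'N'}t\Big)T(l,l'),\qquad
T(l,l')=\sum_{\substack{x,y\ (\mathrm{mod}\ t)\\xy\equiv n_0\,(t)}}e\Big(\frac{lx+l'y}t\Big).
\]
The term $l=l'=0$ vanishes. Grouping the terms of $T$ according to $a=(x,t)$ gives
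\[
T(l,l')=\sum_{a\mid(t,n_0,l')}a\,S(l,l'n_0/a^2;t/a).
\]
If $l\ne0$, Weil's bound shows that this is $O(t^{1/2+\ve}(n_0,t)^{1/2}|l|^{1/2})$, and by symmetry the same holds with $l'$ in place of $l$. We integrate $\widehat U$ by parts three times in the variable corresponding to the larger of $|l|$ and $|l'|$. The lemma follows since $\sum_{(l,l')\ne(0,0)}\max(|l|,|l'|)^{-5/2}$ converges.
\end{proof}

We call a function of four variables \emph{alternating} if it changes sign whenever two variables are exchanged. Our last lemma improves, for such weights, on the bound of size about $c^2$ given by Cauchy's inequality. The reduction of an additive divisor problem to progressions, used in its proof, is as in Heath-Brown \cite{HB}.

\begin{lemm}\label{L5}
Fix $\eta>0$. Let $A,B,c$ be positive integers, and suppose that
\[
Y\ge\max(2,c^\eta,A,B),\qquad Y^{-1}\le N_i/\sqrt c\le Y\quad(1\le i\le4).
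\]
Let $V$ be a smooth alternating function on $\mathbb R^4$, supported in $[0,\infty)^4$, whose derivatives of order $J$ are $O_{J,K}(Y^J(1+|\x|)^{-K})$ for all $J,K\ge0$. Then
\[
\Sigma:=\sum_{n_1,\dots,n_4}S(An_1n_2,Bn_3n_4;c)\,V\Big(\frac{n_1}{N_1},\dots,\frac{n_4}{N_4}\Big)\ll_\eta Y^{C_0}c^{11/6},
\]
where $C_0$ is an absolute constant.
\end{lemm}

\begin{proof}
We write $F_1\lesssim F_2$ if $F_1\ll_\eta Y^{O(1)}F_2$ with an absolute exponent. Thus $c^\ve\lesssim1$ when $\ve\le\eta$, and divisor functions may be ignored.

Put $g=(A,c)$, $A=gA'$ and $c=gc'$, and fix an inverse $\overline{A'}$ of $A'$ modulo $c'$. We open the Kloosterman sum and apply Poisson summation modulo $c'$ to $n_1$ and $n_2$, using
\[
\sum_{n_1,n_2\ (\mathrm{mod}\ c')}e\Big(\frac{an_1n_2+h_1n_1+h_2n_2}{c'}\Big)=c'e\Big(-\frac{\bar ah_1h_2}{c'}\Big)\qquad((a,c')=1).
\]
What remains of the Kloosterman sum is a Ramanujan sum modulo $c$, with argument $Bn_3n_4-g\overline{A'}h_1h_2$. Hence
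\begin{equation}\label{poisson}
\Sigma=\frac{N_1N_2}{c'}\sum_{v\mid c}v\mu(c/v)\sum_{(h_1h_2,\,n_3n_4)\in\mathsf L_v}
\widehat V\Big(\frac{h_1}{H_1},\frac{h_2}{H_2},\frac{n_3}{N_3},\frac{n_4}{N_4}\Big).
\end{equation}
Here $H_i=c'/N_i$, the Fourier transform is taken in the first two variables, and
\[
\mathsf L_v=\{(h,n)\in\mathbb Z^2:\ Bn\equiv g\overline{A'}h\ (\mathrm{mod}\ v)\}.
\]
Since $gA'\overline{A'}\equiv g\pmod c$, the lattice $\mathsf L_v$ contains $(A'B,g)$, and each term of the inner sum satisfies
\begin{equation}\label{det}
A'Bn_3n_4-gh_1h_2=jv
\end{equation}
for some integer $j$. Let $\Sigma(v,j)$ be the part of the inner sum with a given $j$. We have
\[
\widehat V(\xi_1,\xi_2,x_3,x_4)\ll_K\big(1+(|\xi_1|+|\xi_2|)/Y+|x_3|+|x_4|\big)^{-K},
\]
so the terms with $|h_1|>Y^2H_1$ or $|jv|>Y^{10}c$ are negligible. This leaves $\lesssim c/v$ values of $j$, and it is enough to prove that
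\begin{equation}\label{goal}
\Sigma(v,j)\lesssim c^{5/6}.
\end{equation}

Suppose first that $j\ne0$. The values of $h_1$ and $h_2$ determine $n_3n_4$, so the terms with $|h_1|\le c^{1/3}$ contribute $\lesssim c^{1/3}c^{1/2}$. Now fix $h_1$ with $c^{1/3}<|h_1|\le Y^2H_1$, and put $t=g|h_1|$. The set of pairs $(h_2,n)$ for which $(h_1h_2,n)\in\mathsf L_v$ and $A'Bn-gh_1h_2=jv$ is invariant under translation by $(A'B,gh_1)$. The admissible values of $n=n_3n_4$ thus form a union of classes $n_0$ modulo $t$. Each class satisfies $A'Bn_0\equiv jv\pmod t$. Hence there are at most $A'B$ classes, and $(n_0,t)\le g\,(jv,h_1)$.

On eliminating $h_2$ by \eqref{det}, the weight becomes $U(n_3/N_3,n_4/N_4)$, where
\[
U(x_3,x_4)=\widehat V\Big(\frac{h_1}{H_1},\ \frac{A'BN_3N_4x_3x_4-jv}{gh_1H_2},\ x_3,\ x_4\Big).
\]
We have $U(x_4,x_3)=-U(x_3,x_4)$, and therefore $\iint U=0$. The third derivatives of $U$ have $L^1$-norm $\lesssim(\sqrt c/|h_1|)^3$. By Lemma \ref{L4} these values of $h_1$ contribute
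\[
\lesssim c\sum_{|h_1|>c^{1/3}}\frac{(jv,h_1)^{1/2}}{|h_1|^{3/2}}\lesssim c^{5/6}.
\]
This proves \eqref{goal} for $j\ne0$.

Now let $j=0$. The points of $\mathsf L_v$ on the line $A'Bn=gh$ are the multiples of a vector $(h^*,n^*)$ with positive entries, where $h^*\mid A'B$ and $n^*\mid g$. Thus $h_1h_2=h^*m$ and $n_3n_4=n^*m$ with $m\ge1$, and $h_1,h_2$ have the same sign. Let
\[
\widetilde V(\mathbf z)=\int V(\x)\,x_1^{z_1-1}\cdots x_4^{z_4-1}\,d\x.
\]
For $\xi_1\xi_2\ne0$ and $x_3,x_4>0$, Mellin inversion gives
\[
\widehat V(\xi_1,\xi_2,x_3,x_4)=\frac1{(2\pi i)^4}\int\widetilde V(\mathbf z)\,
\frac{\Gamma(1-z_1)\Gamma(1-z_2)}{(2\pi i\xi_1)^{1-z_1}(2\pi i\xi_2)^{1-z_2}}\,x_3^{-z_3}x_4^{-z_4}\,d\mathbf z,
\]
where $\Re z_1=\Re z_2=\frac12$ and $\Re z_3=\Re z_4=\frac34$. Note that $\Gamma(1-z)(\pm i)^{z-1}$ is bounded for $\Re z=\frac12$. For either sign of $h_1,h_2$ we are led to the series
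\[
\sum_{m\ge1}\sum_{\substack{h_1h_2=h^*m\\n_3n_4=n^*m}}\frac{h_1^{z_1-1}h_2^{z_2-1}}{n_3^{z_3}n_4^{z_4}}
=F(\mathbf z)\,\frac{\prod_{a=1,2}\prod_{b=3,4}\zeta(1-z_a+z_b)}{\zeta(2-z_1-z_2+z_3+z_4)},
\]
in which all the variables are positive. The equality is Ramanujan's identity, and $F$ is a product over the primes dividing $h^*n^*$. For $\Re z_3,\Re z_4\ge\frac14$ each Euler factor on the left converges absolutely and is $O(1)$. Hence $F$ is holomorphic in $z_3,z_4$ there, and $F\lesssim1$.

Since $V$ is alternating, $\widetilde V$ vanishes whenever $z_a=z_b$ with $a\ne b$. This cancels all four poles, and we may move $z_3$ and $z_4$ to the line with real part $\frac14$. Integration by parts gives $\widetilde V(\mathbf z)\lesssim\prod_a(1+|z_a|)^{-5}$ there. It follows that
\[
\Sigma(v,0)\lesssim(H_1H_2)^{1/2}(N_3N_4)^{1/4}\lesssim c^{3/4},
\]
which completes the proof of \eqref{goal}.
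\end{proof}

\section{The main term}

Put
\[
\Pi(\s)=\prod_{i<j}(s_i^2-s_j^2),\qquad
G(\s)=\Pi(\s)\prod_{i=1}^4\frac{e^{s_i^2}}{\Gamma(\frac k2+s_i)\Gamma(\frac k2-s_i)}.
\]
The function $G$ is entire, alternating, even in each variable, and rapidly decreasing in vertical strips. For $\uu\in\mathbb R^4$ we define the transform
\[
\Phi^\sharp(\uu)=\frac1{(2\pi i)^4}\int_{\Re\s=\mathbf 0}G(\s)\Phi(\s)e^{\s\cdot\uu}\,d\s.
\]
We shall apply it to $\M$, to $\D$, and to
\[
\E(\s)=\M(\s)-\sum_{\sigma\in\mathfrak S}\D(\sigma\s).
\]
The product $G\D$ is holomorphic for $\Re s_i>-\frac14$. Moving each line of integration to $\Re s_i=\pm\frac15$ gives
\begin{equation}\label{Dsharp}
\D^\sharp(\uu)\ll q^\ve\prod_{i=1}^4\exp\big(-\tfrac15|u_i+\log\hat q|\big).
\end{equation}

The functional equation reads $\Lambda_f(s)=\pm\Lambda_f(-s)$, with a sign depending only on $f$. Hence $\E$ is invariant under $\mathfrak S$ as well as under permutations, and so is $|\E^\sharp|$. In estimating $\E^\sharp(\uu)$ we may therefore assume that
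\begin{equation}\label{chamber}
u_1,\ u_3,\ u_4\le-|u_2|.
\end{equation}
If $\sigma\ne1$ then $\sigma\uu$ has a non-negative coordinate, so that \eqref{Dsharp} yields
\begin{equation}\label{reduce}
\E^\sharp(\uu)=\M^\sharp(\uu)-\sum_{\sigma\in\mathfrak S}\D^\sharp(\sigma\uu)=\M^\sharp(\uu)-\D^\sharp(\uu)+O(q^{-1/10+\ve}).
\end{equation}
Write $X_i=\hat qe^{u_i}$ and $\|\uu\|=\max|u_i|$. From \eqref{chamber} we have
\begin{equation}\label{sizes}
X_1X_2\le q,\qquad X_3X_4\le q,\qquad X_1X_2X_3X_4\le q^2e^{-\|\uu\|}.
\end{equation}

We now expand $\M(\s)$. Let $L_q(s,f)$ be the Euler product over $p\nmid q$. For a newform of any level dividing $q$, and $\Re s_1,\Re s_2>\frac12$, the Hecke relations give
\begin{equation}\label{hecke}
L_q(\tfrac12+s_1,f)L_q(\tfrac12+s_2,f)=\zeta_q(1+s_1+s_2)\sum_{(n_1n_2,q)=1}\frac{\lambda_f(n_1n_2)}{n_1^{1/2+s_1}n_2^{1/2+s_2}}.
\end{equation}
For $f\in H_k^*(q)$ we have $\lambda_f(p)=0$ if $p^2\mid q$, and $\lambda_f(p)^2=1/p$ if $p\mid q_1$. The Euler factors of $\prod_iL(\frac12+s_i,f)$ at the primes dividing $q$ thus multiply out to
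\[
\sum_{b_1,\dots,b_4\mid q_1^\infty}\frac{\sqrt r\,\lambda_f(r)}{b}\prod_{i=1}^4b_i^{-s_i},
\]
where $b=b_1b_2b_3b_4$, and $r$ is the squarefree number for which $b/r$ is a square. By \eqref{new} and \eqref{hecke},
\begin{equation}\label{expand}
\M(\s)=\sum_{b_1,\dots,b_4\mid q_1^\infty}\ \sum_{Ld=q}\ \sum_{\substack{\ell\mid L^\infty\\(\ell,d)=1}}
w\,T(\s)\prod_{i=1}^4\Big(\frac{\hat q}{b_i}\Big)^{s_i}\Gamma(\tfrac k2+s_i),
\end{equation}
where
\[
w=\frac{\sqrt r\,\theta(L)}{b\,\nu((r,L))\,\ell}\ll\frac1{\sqrt b\,L\ell}
\]
and, for $\Re s_i>\frac12$,
\[
T(\s)=\zeta_q(1+s_1+s_2)\zeta_q(1+s_3+s_4)\sum_{(n_1n_2n_3n_4,q)=1}\frac{\Delta_d(\ell^2n_1n_2,rn_3n_4)}{\prod_in_i^{1/2+s_i}}.
\]
By \eqref{old} and \eqref{hecke} we also have
\[
T(\s)=\sum_{q'\mid d}\ \sum_{f\in H_k^*(q')}\omega_f\,\xi_f(d,r)\lambda_f(\ell^2)\prod_{i=1}^4L_q(\tfrac12+s_i,f).
\]
Thus $T$ is entire, and \eqref{expand} persists for $\Re s_i>-\frac14$. On the lines $\Re s_i=0$, Lemma \ref{L2} and H\"older's inequality give
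\begin{equation}\label{Tbound}
T(\s)\ll(q\ell)^\ve\prod_i(1+|s_i|).
\end{equation}

Let $T_0$ be the part of $T$ which comes from the term $\delta_{m,n}$ of $\Delta_d$. Since $r$ is squarefree, $\ell r\mid q^\infty$ and the $n_i$ are coprime to $q$, the equation $\ell^2n_1n_2=rn_3n_4$ forces $\ell=r=1$. In that case Ramanujan's identity gives
\[
T_0(\s)=\frac{\prod_{i<j}\zeta_q(1+s_i+s_j)}{\zeta_q(2+s_1+s_2+s_3+s_4)}.
\]
Replace $T$ by $T_0$ in \eqref{expand}. The sum over $L$ produces $\rho(q)$. The sum over those $b_1,\dots,b_4$ for which $b$ is a square produces the product over $p\,\|\,q$ in the definition of $\D$. We therefore obtain exactly $\D(\s)$.

So $\M-\D$ is given by \eqref{expand} with $T-T_0$ in place of $T$. Let $Z=q^\eta$, where $\eta\in(0,\frac1{10})$ is an absolute constant to be chosen later. We have $\sum|w|\ll q^\ve$, and
\[
\sum_{bL\ell>Z}|w|\ell^\ve\ll Z^{-1/4}\sum_{b_1,\dots,b_4,L,\ell\mid q^\infty}(bL\ell)^{-1/4}\ll q^\ve Z^{-1/4}.
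\]
For the terms with $bL\ell>Z$ we integrate on the lines $\Re s_i=0$. We use \eqref{Tbound}, and the fact that $\Pi T_0$ is $O(q^\ve)$ times a fixed power of $1+|\s|$. For the other terms we move to $\Re s_i=2$, where all the series converge absolutely by Weil's bound, and integrate termwise. This gives
\begin{equation}\label{off}
\M^\sharp(\uu)-\D^\sharp(\uu)=2\pi i^{-k}\sum_{bL\ell\le Z}w\,\mathcal K+O(q^\ve Z^{-1/4}),
\end{equation}
where
\begin{align*}
\mathcal K=\sum_{(y_1y_2,q)=1}&\frac1{y_1y_2}\sum_{c\equiv0\,(d)}\ \sum_{(n_1n_2n_3n_4,q)=1}
\frac{S(\ell^2n_1n_2,rn_3n_4;c)}{c\sqrt{n_1n_2n_3n_4}}\\
&\times J_{k-1}\bigg(\frac{4\pi\ell\sqrt{rn_1n_2n_3n_4}}c\bigg)
W\Big(\frac{b_1y_1n_1}{X_1},\frac{b_2y_1n_2}{X_2},\frac{b_3y_2n_3}{X_3},\frac{b_4y_2n_4}{X_4}\Big)
\end{align*}
and
\begin{equation}\label{W}
W(\x)=\frac1{(2\pi i)^4}\int\Pi(\s)\prod_{j=1}^4\frac{e^{s_j^2}x_j^{-s_j}}{\Gamma(\frac k2-s_j)}\,d\s.
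\end{equation}
The integrand in \eqref{W} is entire, so any vertical lines may be used. Consequently $W$ and all its derivatives decay faster than any power as any $x_j$ tends to $0$ or to $\infty$. Moreover $W$ is alternating.

\section{The error term}

In this section we estimate $\mathcal K$, assuming that $bL\ell\le Z$ and that $q$ is large. We remove the conditions $(n_i,q)=1$ by M\"obius inversion, replacing $n_i$ by $a_in_i$ with $a_i\mid q$. Put $a=a_1a_2a_3a_4$ and
\[
A=\ell^2a_1a_2,\qquad B=ra_3a_4,\qquad
N_i=\begin{cases}X_i/(a_ib_iy_1)&(i=1,2),\\X_i/(a_ib_iy_2)&(i=3,4).\end{cases}
\]
Then
\begin{equation}\label{K}
|\mathcal K|\le\sum_{a_1,\dots,a_4\mid q}\ \sum_{y_1,y_2\ge1}\ \sum_C\frac{|R(C)|}{\sqrt a\,y_1y_2},
\end{equation}
where $C\ge\max(1,d/2)$ runs over powers of $2$, and
\begin{align*}
R(C)=\sum_{c\equiv0\,(d)}\frac{\psi(c/C)}c\sum_{n_1,\dots,n_4}&\frac{S(An_1n_2,Bn_3n_4;c)}{\sqrt{n_1n_2n_3n_4}}\\
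&\times J_{k-1}\bigg(\frac{4\pi\sqrt{ABn_1n_2n_3n_4}}c\bigg)W\Big(\frac{n_1}{N_1},\dots,\frac{n_4}{N_4}\Big).
\end{align*}
From \eqref{sizes}, with $q=Ld$ and $r\le b$, we find that
\begin{equation}\label{lengths}
\frac{AN_1N_2}d\le\ell^2L,\qquad\frac{BN_3N_4}d\le rL,\qquad
\sqrt{ABN_1N_2N_3N_4}\le\frac{Zd\,e^{-\|\uu\|/2}}{y_1y_2}.
\end{equation}
We divide the terms of \eqref{K} according to the size of
\[
P=a\,y_1y_2\,e^{\|\uu\|}\,C/d.
\]

When $P>Z^8$ we use the large sieve. We cut the sum into the range $n_1n_2\le N_1N_2$, labelled $h=0$, and the ranges $2^{h-1}<n_1n_2/(N_1N_2)\le2^h$ for $h\ge1$. We do the same for $n_3n_4$, with an index $h'$. We then separate the variables by \eqref{W}, taking $\Re s_1=\Re s_2=0$ if $h=0$ and $\Re s_1=\Re s_2=2$ otherwise, and similarly for $s_3,s_4$. This produces a sum as in Lemma \ref{L3}, with
\[
M_1=2^hAN_1N_2,\qquad M_2=2^{h'}BN_3N_4,\qquad\|\alpha\|_2\ll q^\ve2^{-h},\qquad\|\beta\|_2\ll q^\ve2^{-h'}.
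\]
The other factors in that lemma grow at most like $2^{(3/4+\ve)(h+h')}$, so the sum over $h$ and $h'$ converges. Using \eqref{lengths} and $\ell L\sqrt r\le Z$ we obtain
\[
R(C)\ll(qC)^\ve Z^{3/2}\Big(\frac d{y_1y_2C}\Big)^{1/2}e^{-\|\uu\|/4}.
\]
Hence
\[
\frac{|R(C)|}{\sqrt a\,y_1y_2}\ll q^\ve Z^{3/2}P^{-1/4}(y_1y_2)^{-5/4}(C/d)^{-1/5}.
\]
There are $O(q^\ve)$ choices for $a_1,\dots,a_4$. The terms with $P>Z^8$ therefore contribute $O(q^\ve Z^{-1/2})$ to \eqref{K}.

Now suppose that $P\le Z^8$. Then $a\,y_1y_2\,e^{\|\uu\|}\le2Z^8$ and $c/d\le2Z^8$, while $q/Z\le d\le q$. So there are $Z^{O(1)}$ choices for $a_1,\dots,a_4,y_1,y_2,C,c$. For each of them the numbers $A,B,c,N_1,\dots,N_4$ satisfy the conditions of Lemma \ref{L5} with $Y=Z^{14}$. By \eqref{lengths} the number $X=4\pi\sqrt{ABN_1N_2N_3N_4}/c$ is $O(Z)$. Define
\[
V(\x)=W(\x)\,\frac{J_{k-1}(X\sqrt{x_1x_2x_3x_4})}{\sqrt{x_1x_2x_3x_4}}
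\]
on $(0,\infty)^4$, and $V=0$ elsewhere. Each derivative of $J_{k-1}$ is bounded, so the decay of $W$ shows that $V$ is smooth and obeys the bounds in Lemma \ref{L5}. It is alternating, being the product of $W$ and a symmetric function. Each modulus $c$ thus contributes
\[
\ll\frac{Y^{C_0}c^{11/6}}{c\sqrt{N_1N_2N_3N_4}}\ll Z^{O(1)}q^{-1/6}
\]
to $R(C)$.

Altogether $\mathcal K\ll q^\ve Z^{-1/2}+Z^{C_1}q^{-1/6}$, where $C_1\ge1$ is an absolute constant, independent of $\eta$. We choose $\eta=1/(12C_1)$. Combining \eqref{reduce} and \eqref{off}, we conclude that
\begin{equation}\label{Esharp}
\E^\sharp(\uu)\ll q^{-\eta/5}.
\end{equation}
This has been proved under \eqref{chamber}, and by symmetry it holds for all $\uu\in\mathbb R^4$.

\section{Deduction of Theorem 1}

The function $\Pi(\s)\sum_\sigma\D(\sigma\s)$ is holomorphic for $|\Re s_i|<\frac14$. It changes sign under each reflection $(s_i,s_j)\mapsto\pm(s_j,s_i)$, so it vanishes on the twelve hyperplanes $s_i=\pm s_j$ and is divisible by $\Pi$. Hence $\sum_\sigma\D(\sigma\s)$ and $\E(\s)$ are holomorphic in this region.

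Write $|\uu|_1=\sum|u_i|$. On the lines $\Re s=\pm\frac15$ the convexity bound gives $\hat q^{\,s}L(\frac12+s,f)\ll q^{1/4+\ve}(1+|s|)$. Together with Lemma \ref{L2} and \eqref{Dsharp}, this shows that
\begin{equation}\label{tail}
\E^\sharp(\uu)\ll q^2e^{-|\uu|_1/5}.
\end{equation}
Put $\delta=\eta/1000$ and let $|s_i|\le4\delta$. By Fourier inversion,
\[
G(\s)\E(\s)=\int_{\mathbb R^4}\E^\sharp(\uu)e^{-\s\cdot\uu}\,d\uu.
\]
We use \eqref{Esharp} for $|\uu|_1\le40\log q$ and \eqref{tail} otherwise, and obtain
\[
G(\s)\E(\s)\ll q^{-\eta/5+160\delta}(\log q)^4+q^{-1}\ll q^{-\delta}.
\]
On the torus given by $|s_j|=j\delta$ for $1\le j\le4$ we have $|G(\s)|\gg1$. The maximum principle now gives $\E(\s)\ll q^{-\delta}$ for $|s_1|,\dots,|s_4|\le\delta$, which is \eqref{main}.

It remains to put $\s=\mathbf 0$. With $x=\log\hat q$, write
\[
\D(\s)=\Gamma(\tfrac k2)^4\,\frac{K(\s)\,e^{x(s_1+s_2+s_3+s_4)}}{\prod_{i<j}(s_i+s_j)}.
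\]
Then $K$ is holomorphic near $\mathbf 0$, and $K(\mathbf 0)=6C(q)/\pi^2$. Since
\[
\sum_{p\mid q}\frac{(\log p)^j}p\ll_j(\log\log3q)^j\qquad(j\ge1),
\]
logarithmic differentiation shows that the Taylor coefficients of $K$ of degree $j$ are $O_j(K(\mathbf 0)(\log\log3q)^j)$.

We let $\s=t(0,1,2,3)$ and take the constant term in $t$ of $\sum_\sigma\D(\sigma\s)$. After division by $\Gamma(\frac k2)^4$ this is a polynomial of degree $6$ in $x$, in which the coefficient of $x^{6-j}$ is $O(K(\mathbf 0)(\log\log3q)^j)$. The coefficient of $x^6$ is $K(\mathbf 0)/6!$ times
\[
\sum_{(\alpha,\beta,\gamma)=(\pm1,\pm2,\pm3)}\frac{(\alpha+\beta+\gamma)^6}{\alpha\beta\gamma(\alpha+\beta)(\alpha+\gamma)(\beta+\gamma)}
=2\Big(\frac{648}5-\frac{1024}{15}+\frac83\Big)=128.
\]
As $x=\frac12\log q+O(1)$, the leading term is
\[
\frac{6C(q)}{\pi^2}\cdot\frac{128}{720}\cdot\frac{(\log q)^6}{64}=\frac{C(q)}{60\pi^2}(\log q)^6.
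\]
Finally $\Lambda_f(0)=\Gamma(\frac k2)L(\frac12,f)$ and $C(q)\gg q^{-\ve}$, so \eqref{lead} follows from \eqref{main}.

\end{document}
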